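\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fraisse}{Fra\"{\i}ss\'{e}}
\newcommand{\re}{\upharpoonright}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Ramsey degrees in the constructible universe]{Ramsey degrees of real order types and inverse limit structures in the constructible universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the constructible universe, the pairs of every linear order, however large, can be colored with $\aleph_1$ colors so that all colors appear on every uncountable suborder which embeds into the real line. The analogous statement holds at every regular cardinal. Thus $V=L$ implies that the real line is strongly non-Ramsey, a property which Hajnal and Komj\'{a}th obtained for a suitable order type by forcing. It follows that in $L$, the universal inverse limit structures have infinite Ramsey degrees under arbitrary colorings inside every ordered structure. The proof uses a Silver machine to build a set of nodes which meets every Cantor subtree of a given tree and is nonstationary along every branch.
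\end{abstract}

\maketitle

\section{Introduction}

Ramsey theory on infinite structures asks how many colors must survive on a copy of a given structure. For structures $\pmb{A}$ and $\pmb{B}$, let $\binom{\pmb{B}}{\pmb{A}}$ be the set of copies of $\pmb{A}$ in $\pmb{B}$. The relation $\pmb{C}\longrightarrow(\pmb{B})^{\pmb{A}}_{l,m}$ says that each coloring of $\binom{\pmb{C}}{\pmb{A}}$ with $l$ colors takes at most $m$ values inside some copy of $\pmb{B}$. We call $\pmb{B}$ the \emph{target} and $\pmb{C}$ the \emph{host}. The \emph{big Ramsey degree} of $\pmb{A}$ in $\pmb{B}$ is the least $m$ which works for $\pmb{C}=\pmb{B}$ and all finite $l$. For linear orders we write $n$ in place of the $n$-element order. The negative relation $\psi\nrightarrow[\varphi]^2_\mu$ says that some coloring of the pairs of $\psi$ with $\mu$ colors takes all colors on every copy of $\varphi$.

For the rationals the situation is well understood. Galvin showed that $\mathbb{Q}\longrightarrow(\mathbb{Q})^2_{l,2}$ for all finite $l$, and Sierpi\'{n}ski's coloring shows that $2$ is optimal. Laver proved that all big Ramsey degrees in $\mathbb{Q}$ are finite, and Devlin computed them in \cite{DD}.

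The real line behaves differently, since $\mathbb{R}\nrightarrow[\mathbb{R}]^2_\omega$ (see \cite{To}). There have been two responses to this. The first is to restrict the colorings. Blass proved in \cite{Bl} that continuous colorings of the finite subsets of a perfect set have finite Ramsey degrees. Huber, Geschke and Kojman \cite{HGK} obtained such a theorem for inverse limits of finite ordered graphs, and Dobrinen and Wang extended it as follows.

\begin{theorem}[Dobrinen-Wang \cite{DW}]\label{thm.DW}
Suppose that $\mathcal{K}$ is a Ramsey \Fraisse\ class of finite ordered structures with finitely many binary relations, and let $\pmb{F_{\max}}$ be its universal inverse limit structure. Then every $\pmb{H}\in\mathcal{K}$ has finite big Ramsey degree in $\pmb{F_{\max}}$ with respect to Baire-measurable colorings.
\end{theorem}

The second response is to allow all colorings and to enlarge the host. For well-ordered targets this always succeeds, by the Erd\H{o}s-Rado theorem \cite{ER}. For other targets it succeeds in suitable models of set theory. Let $\mathbb{Q}_\lambda$ denote the saturated dense linear order of size $\lambda$, which contains every linear order of size at most $\lambda$. The next theorem rests on a partition theorem of Shelah \cite{Sh}.

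\begin{theorem}[D\v{z}amonja-Larson-Mitchell \cite{DLM}]\label{thm.DLM}
Suppose that $\lambda$ is measurable after adding $\nu$ Cohen subsets of $\lambda$, where $\nu\to(\lambda)^4_{2^\lambda}$. Then $\mathbb{Q}_\lambda\longrightarrow(\mathbb{Q}_\lambda)^2_{\mu,2}$ for all $\mu<\lambda$.
\end{theorem}

In the other direction, forcing can produce a target for which no host works.

\begin{theorem}[Hajnal-Komj\'{a}th \cite{HK97}]\label{thm.HK}
It is consistent that there is an order type $\varphi$ such that $\psi\nrightarrow[\varphi]^2_\omega$ for every order type $\psi$.
\end{theorem}

Such a $\varphi$ is called \emph{strongly non-Ramsey}. Both of these results concern models obtained by forcing, and they leave open what happens in G\"{o}del's constructible universe $L$. There the relation $\lambda\nrightarrow[\lambda]^2_\lambda$ holds for all regular uncountable $\lambda$ which are not weakly compact (see \cite{To}), and Dobrinen and Shelah \cite{DS} proved related negative results for trees. These theorems need a target as large as the host. When a small target lies in a large host, every coloring has large homogeneous sets, so a counterexample has to exploit the shape of the target.

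In this paper we settle the problem in $L$ for all real order types. Call a linear order $X$ \emph{$\kappa$-separable} if some subset of $X$ of size at most $\kappa$ meets every convex subset of $X$ with more than one point. Every set of reals is $\omega$-separable.

\begin{theorem}\label{thm.main}
Assume $V=L$. Let $\kappa$ be an infinite regular cardinal and let $\psi$ be any linear order. Then there is a coloring $c:[\psi]^2\longrightarrow\kappa^+$ which takes all $\kappa^+$ colors on every $\kappa$-separable suborder of $\psi$ of size $\kappa^+$.

In particular, $\psi\nrightarrow[X]^2_{\omega_1}$ for every linear order $\psi$ and every uncountable $X\subseteq\mathbb{R}$.
\end{theorem}

The number of colors equals the size of the target, so it cannot be increased. By Galvin's theorem, the second statement fails for every countable $X$. By Theorem \ref{thm.DLM}, and relative to large cardinals, it is not provable in ZFC. As an application, we show that in $L$ no host can compensate for dropping Baire measurability from Theorem \ref{thm.DW}.

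\begin{theorem}\label{thm.inverse}
Assume $V=L$. Let $\mathcal{K}$ be as in Theorem \ref{thm.DW}, let $\pmb{H}\in\mathcal{K}$ have at least two elements, and let $\pmb{C}$ be any ordered structure in the signature of $\mathcal{K}$. Then some coloring of $\binom{\pmb{C}}{\pmb{H}}$ with $\aleph_1$ colors takes all colors inside every copy of $\pmb{F_{\max}}$.
\end{theorem}

The main step is Theorem \ref{thm.tree}. For $\kappa=\omega$, it provides a set $E$ of nodes in a binary tree of arbitrary height with two opposing properties: $E$ contains almost all limits of any countable set of nodes, yet it is nonstationary along every branch. The first property lets the nodes in $E$ guess a copy of the target. The second lets all guesses along one branch be combined into one coloring.

The proof of the second property follows the pattern of the fine structural proofs of Jensen's global square principle \cite{Je,BL,FK}. The guessing is a diagonalization in the style of Erd\H{o}s-Hajnal-Rado \cite{EHR} and Hajnal-M\'{a}t\'{e} \cite{HM}. A topological precursor is the theorem of Weiss \cite{We} that in $L$, the points of every Hausdorff space can be split into two classes, neither containing a homeomorphic copy of the Cantor set. That theorem does not apply here, because an order copy of the Cantor set can be discrete in the host.

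\section{Trees, separable orders and Silver machines}

For the rest of the paper, assume $V=L$ and fix an infinite regular cardinal $\kappa$ and an infinite cardinal $\lambda$. We use $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$ freely. The case $\kappa=\omega$ contains all of the ideas.

A \emph{node} is a member of $2^{\le\lambda}$. The length of a node $x$ is $|x|$, and $x\wedge y$ is the longest common initial segment of $x$ and $y$. For nodes, $\subset$ means proper initial segment. For $A\subseteq 2^{<\lambda}$, let $\Lim(A)$ be the set of unions of strictly increasing $\kappa$-sequences from $A$. If $|A|\le\kappa$, then the members of $\Lim(A)$ have at most $\kappa$ different lengths.

A linear order $\{l_\xi:\xi<\lambda\}$ embeds into $(2^\lambda,\lex)$ by sending $l$ to the characteristic function of $\{\xi:l_\xi\le l\}$. So it suffices to prove Theorem \ref{thm.main} for $\psi=(2^\lambda,\lex)$.

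\begin{lemma}\label{lem.sep}
Let $X\subseteq 2^\lambda$ be $\kappa$-separable and of size $\kappa^+$. Then there are $A\subseteq 2^{<\lambda}$ of size at most $\kappa$, a set $Y\subseteq X$ of size $\kappa^+$, and $\delta\le\lambda$ such that $y\mapsto y\re\delta$ is an injection from $Y$ into $\Lim(A)$.
\end{lemma}

\begin{proof}
Let $D\subseteq X$ witness $\kappa$-separability, and let $S=\{y\wedge z:y,z\in X,\ y\ne z\}$. The members of $X$ extending a given $t\in S$ form a convex set with more than one point, so $t\subset d$ for some $d\in D$. For fixed $d$ and each $t\in S$ below $d$, choose $y_t\in X$ with $y_t\wedge d=t$. The points $y_t\lex d$ increase with $t$, and the others decrease with $t$. A $\kappa$-separable order has no monotone sequence of length $\kappa^+$. Hence $|S|\le\kappa$.

Let $A=\{t^\frown 1:t\in S\}$, and for $y\in X$ let $x_y=\bigcup\{a\in A:a\subseteq y\}$. If $y\lex z$, then $(y\wedge z)^\frown 1$ is an initial segment of $x_z$ but not of $x_y$. So $y\mapsto x_y$ is injective. At most $\kappa$ nodes are unions of fewer than $\kappa$ members of $A$, so $x_y\in\Lim(A)$ for $\kappa^+$ many $y$. Among these, $\kappa^+$ many have the same value $\delta=|x_y|$.
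\end{proof}

We now recall the fine structure that we need. Consider a class structure $M=\langle\mathrm{Ord},<,h_0,h_1,\dots\rangle$, where each $h_i$ is a partial function from finite tuples of ordinals to ordinals. For an ordinal $r$, let $M_r$ be the structure on $r$ in which $h_i(\bar u)$ is defined exactly when it is defined in $M$ with value less than $r$. Let $M_r[X]$ be the closure of $X\cap r$ under the functions of $M_r$. This set increases with $r$ and $X$, and it is continuous in both.

\begin{theorem}[Silver; see Chapter IX of \cite{De}]\label{thm.Silver}
There is such a structure $M$ with the following properties.
\begin{enumerate}
\item[(M1)] If $X\subseteq r$ is closed under the functions of $M_r$, then the increasing bijection from $X$ onto an ordinal $\bar r$ is an isomorphism between the substructure of $M_r$ on $X$ and $M_{\bar r}$.
\item[(M2)] For each $r$ there is a finite $H\subseteq r$ such that $M_{r+1}[X]\subseteq M_r[X\cup H]\cup\{r\}$ for all $X$.
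\item[(M3)] If $L_\beta\models\mathrm{ZF}^-$ and $\gamma<\beta$, then each ordinal below $\gamma$ which is definable in $L_\gamma$ from a finite set $u\subseteq\gamma$ belongs to $M_\beta[u\cup\{\gamma\}]$.
\end{enumerate}
\end{theorem}

Here (M1) and (M2) are the condensation and finiteness principles, and (M3) is a weak form of the Skolem property. Fix such an $M$. We call the bijection in (M1) the \emph{collapse} of $X$.

For a set $z$, let $\gamma$ be the least limit ordinal with $z\in L_\gamma$. Let $q(z)$ consist of $\gamma$ together with finitely many ordinals from which $z$ is definable in $L_\gamma$. Suppose that $L_\beta\models\mathrm{ZF}^-$ contains a function $g$ from ordinals to ordinals and two sets of ordinals $B\not\subseteq B'$. Then (M3) gives
\begin{equation}\label{eq.skolem}
g(u)\in M_\beta[q(g)\cup\{u\}]\quad\text{and}\quad\min(B\setminus B')\in M_\beta[q(B)\cup q(B')].
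\end{equation}

\begin{definition}
Let $\alpha$ be a limit ordinal. A set $K\subseteq\alpha$ is \emph{$\alpha$-small at $r$} if $K\subseteq M_r[\zeta\cup q]$ for some $\zeta<\alpha$ and some finite set of ordinals $q$. An ordinal $r$ is \emph{$\alpha$-sound} if $r=M_r[\alpha\cup p]$ for some finite $p\subseteq r$. We omit $\alpha$ when it is clear.
\end{definition}

A set which is small at $r$ is small at every larger ordinal.

\begin{lemma}\label{lem.basic}
Let $\alpha$ be a limit ordinal and $K\subseteq\alpha$.
\begin{enumerate}
\item If $K$ is small at $r$, then $K$ is small at some sound $\bar r\le r$.
\item If $r+1$ is sound, then so is $r$. If $K$ is small at $r+1$, then $K\setminus\{r\}$ is small at $r$.
\item If the cardinality of $K$ is less than $\alpha$, then $K$ is small at some ordinal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $K\subseteq M_r[\zeta\cup q]$ and collapse $M_r[\alpha\cup q]$. The collapse fixes $\alpha\cap r$ pointwise, so (M1) gives the result. Part (2) follows from (M2). For (3), apply \eqref{eq.skolem} to an enumeration $g$ of $K$ by its cardinality.
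\end{proof}

The next lemma merges many small sets into one without raising the level at which they appear.

\begin{lemma}\label{lem.merge}
Let $\cf\alpha=\kappa$, and let $s$ be a limit ordinal such that some ordinal $\ge s$ is sound. Let $q_i\subseteq s$ be finite for $i<\kappa^+$. Then there is $I\subseteq\kappa^+$ of size $\kappa^+$ such that for all $J\subseteq I$ of size at most $\kappa$, all $\zeta<\alpha$ and all $r\le s$, the set
$$K=\alpha\cap M_r\Big[\zeta\cup\bigcup_{i\in J}q_i\Big]$$
is small at $s$. If $r<s$, then $K$ is small at some ordinal less than $s$.
\end{lemma}

\begin{proof}
Let $t\ge s$ be least such that $t$ is sound, say $t=M_t[\alpha\cup p]$. By Lemma \ref{lem.basic}(2), $t$ is a limit ordinal. So for each $i$ there are $r_i<t$ and $\zeta_i<\alpha$ with $q_i\subseteq M_{r_i}[\zeta_i\cup p]$. Choose $I$ of size $\kappa^+$ on which the $\zeta_i$ are bounded below $\alpha$. If $\cf t\le\kappa$, arrange that the $r_i$ for $i\in I$ are also bounded below $t$. Whatever the cofinality of $t$, the $r_i$ for $i\in J$ are then bounded below $t$.

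If $r=t$, then $r=s$, and $K\subseteq M_s[\zeta'\cup p]$ for some $\zeta'<\alpha$. If $r<t$, then $K\subseteq M_{t'}[\zeta'\cup p]$ for some $t'<t$ and $\zeta'<\alpha$. By Lemma \ref{lem.basic}(1), $K$ is small at a sound ordinal less than $t$. That ordinal is less than $s$, by the choice of $t$.
\end{proof}

\section{Derived codings and early nodes}

In this section we attach to each node a canonical finite sequence of codings, which describe its initial segments by smaller and smaller ordinals.

\begin{definition}
A \emph{coding} is a function $F$ from a set of ordinals into $2^{<\lambda}$. Let $x$ be a node of limit length. A set $K$ of ordinals \emph{captures} $x$ with respect to $F$ if for each $\xi<|x|$ there is $\gamma\in K\cap\dom F$ with $x\re\xi\subseteq F(\gamma)\subset x$. If $\dom F$ captures $x$, we call $(F,x)$ a \emph{coded node}. In that case, let $\alpha(F,x)$ be the least ordinal which captures $x$, and let
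$$B(F,x)=\{\gamma\in\alpha(F,x)\cap\dom F:F(\gamma)\subset x\}.$$
\end{definition}

Removing one element from a set does not affect whether it captures $x$. Also, if $\langle K_r:r<s\rangle$ is increasing, no $K_r$ captures $x$, and their union does, then $\cf s=\cf|x|$. Hence $\alpha(F,x)$ is a limit ordinal of cofinality $\cf|x|$.

List the terms of the language of $M$ in type $\omega$. Order the pairs $(t,\bar u)$, where $t$ is the $k$-th term and $\bar u$ is a sequence of ordinals of length $n$, first by the maximum of $k$, $n$ and the entries of $\bar u$, and then lexicographically. Let $(t_\gamma,\bar u_\gamma)$ be the $\gamma$-th pair. Call an infinite ordinal $\zeta$ \emph{good} if the pairs with index below $\zeta$ are exactly those whose entries lie below $\zeta$. The good ordinals form a closed class which contains $\omega$ and is unbounded below every regular uncountable cardinal. So for each good $\beta$ we may fix a surjection $e_\beta$ from $\beta$ onto the next good ordinal.

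Well-order the finite sets of ordinals by putting $p$ before $q$ when $\max(p\triangle q)\in q$. Increasing maps preserve this ordering. For an $\alpha$-sound $s$, let $p(\alpha,s)$ be the least $p$ with $s=M_s[\alpha\cup p]$.

\begin{lemma}\label{lem.s}
Let $(F,x)$ be a coded node such that $\alpha=\alpha(F,x)$ is singular. There is a least ordinal $s=s(F,x)$ such that some set which is $\alpha$-small at $s$ captures $x$. This $s$ is a sound limit ordinal, $s\ge\alpha$, and $\alpha\cap M_s[\zeta\cup p(\alpha,s)]$ captures $x$ for all sufficiently large $\zeta<\alpha$.
\end{lemma}

\begin{proof}
Some subset of $\alpha$ of size $\cf\alpha$ captures $x$, so $s$ exists by Lemma \ref{lem.basic}(3). It is sound by part (1) of that lemma and a limit by part (2). A subset of $\alpha$ which captures $x$ is cofinal in $\alpha$, so $s\ge\alpha$. Finally, each finite $q\subseteq s$ lies in $M_s[\zeta\cup p(\alpha,s)]$ for all sufficiently large $\zeta<\alpha$.
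\end{proof}

\begin{definition}\label{def.derived}
Let $(F,x)$ be a coded node such that $\alpha=\alpha(F,x)$ is singular. Its \emph{derived coding} is the composition of partial functions $F^+=(F\re\alpha)\circ f$, where $f$ is chosen as follows.
\begin{enumerate}
\item[(a)] If $\alpha$ is not a limit of good ordinals, then $f=e_\beta$, where $\beta$ is the largest good ordinal below $\alpha$.
\item[(b)] If $\alpha$ is a limit of good ordinals, let $s=s(F,x)$, and list $p=p(\alpha,s)$ in decreasing order. For $\gamma<\alpha$, let $f(\gamma)$ be the value of $t_\gamma(\bar u_\gamma,p)$ in $M_s$, if this is defined.
\end{enumerate}
\end{definition}

In both cases $(F^+,x)$ is a coded node and $\alpha(F^+,x)<\alpha$. In case (b) this follows from Lemma \ref{lem.s}, since $f[\zeta]=M_s[\zeta\cup p]$ for good $\zeta<\alpha$. Note that $F^+$ depends on $x$ only through $\alpha$ and, in case (b), through $s$.

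The \emph{derived sequence} of $(F,x)$ is $(F,x),(F^+,x),(F^{++},x),\dots$. It is finite, and it ends with a coded node $(G,x)$ for which $\alpha(G,x)$ is regular, and hence equal to $\cf|x|$.

\begin{definition}\label{def.early}
A coded node $(F,x)$ is \emph{early} if $\alpha=\alpha(F,x)$ is a limit of good ordinals, $\alpha>\kappa$, and there is an ordinal $\beta$ such that
\begin{enumerate}
\item $L_\beta\models\mathrm{ZF}^-$ and $B(F,x)\in L_\beta$;
\item no set which is $\alpha$-small at $\beta$ captures $x$.
\end{enumerate}
\end{definition}

Thus $x$ is early when it is constructed before any small set captures it.

\section{Limits of a small set of nodes}

Fix $A\subseteq 2^{<\lambda}$ of size at most $\kappa$ and a coding $F$. We show that few members of $\Lim(A)$ are early, and that they have few derived codings.

\begin{lemma}\label{lem.witness}
Every set $K$ of ordinals has a subset $w$ of size at most $\kappa$ which captures each $x\in\Lim(A)$ captured by $K$.
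\end{lemma}

\begin{proof}
For each $a\subset a'$ in $A$, put into $w$ one $\gamma\in K$ with $a\subseteq F(\gamma)\subseteq a'$, if there is one.
\end{proof}

\begin{lemma}\label{lem.count}
Let $Z\subseteq\Lim(A)$ have size $\kappa^+$, and suppose that $(F,x)$ is a coded node for all $x\in Z$. Then there is $Z'\subseteq Z$ of size $\kappa^+$ on which $\alpha(F,x)$ has a constant value $\alpha$, and such that if $\alpha>\kappa$, then all $x\in Z'$ have the same derived coding and no $(F,x)$ with $x\in Z'$ is early.
\end{lemma}

\begin{proof}
Suppose that $\alpha(F,x)$ takes $\kappa^+$ many values on $Z$. Choose an increasing $\kappa^+$-sequence of values, with supremum $\alpha^*$. The set $w$ given by Lemma \ref{lem.witness} for $K=\alpha^*$ is bounded in $\alpha^*$, which is a contradiction. So we may assume that $\alpha(F,x)=\alpha$ for all $x\in Z$, and also that all members of $Z$ have the same length. Note that $\cf\alpha=\kappa$.

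If $\alpha=\kappa$, or if case (a) of Definition \ref{def.derived} applies, we are done. So assume that $\alpha>\kappa$ is a limit of good ordinals. By Lemmas \ref{lem.witness} and \ref{lem.basic}, there is a sound $r^*$ such that one set which is small at $r^*$ captures all $x\in Z$. Thus $s(F,x)\le r^*$ for all $x\in Z$, and any $\beta$ witnessing that $(F,x)$ is early is less than $r^*$. This supplies the sound ordinal required in Lemma \ref{lem.merge}. The following two claims finish the proof.

\begin{claim}
The ordinal $s(F,x)$ takes at most $\kappa$ values on $Z$.
\end{claim}

\begin{proof}
Otherwise choose $x_i\in Z$, $i<\kappa^+$, such that the ordinals $s_i=s(F,x_i)$ strictly increase. Let $s$ be their supremum. After thinning out, there are one $\zeta<\alpha$ and finite sets $q_i\subseteq s_i$ such that $K_i=\alpha\cap M_{s_i}[\zeta\cup q_i]$ captures $x_i$.

Take $I$ from Lemma \ref{lem.merge}, and apply Lemma \ref{lem.witness} to $\bigcup_{i\in I}K_i$. The resulting $w$ captures $x_i$ for every $i\in I$. It is contained in $M_r[\zeta\cup\bigcup_{i\in J}q_i]$ for some $J\subseteq I$ of size at most $\kappa$, where $r=\sup_{i\in J}s_i<s$. So $w$ is small at some $r'<s$. This contradicts the minimality of $s_i$ for any $i\in I$ with $s_i>r'$.
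\end{proof}

\begin{claim}
There are at most $\kappa$ many $x\in Z$ such that $(F,x)$ is early.
\end{claim}

\begin{proof}
Otherwise choose distinct such $x_i$, $i<\kappa^+$, with witnesses $\beta_i$ which are either all equal or strictly increasing. Let $s=\sup_i\beta_i$, $B_i=B(F,x_i)$ and $q_i=q(B_i)$, and take $I$ from Lemma \ref{lem.merge}. Distinct $x_i$ and $x_j$ are incomparable, so $B_i\not\subseteq B_j$. Put
$$K=\{\min(B_i\setminus B_j):i,j\in I,\ i\ne j\}.$$

Let $I'$ be the set of $i\in I$ such that each $a\in A$ with $a\subset x_i$ lies below $x_j$ for some other $j\in I$. Then $|I\setminus I'|\le\kappa$. For such $i$, $a$ and $j$, the node $F(\min(B_i\setminus B_j))$ is an initial segment of $x_i$ but not of $x_j$, so it extends $a$. Hence $K$ captures $x_i$ for all $i\in I'$. By Lemma \ref{lem.witness}, so does some $w\subseteq K$ of size at most $\kappa$.

By \eqref{eq.skolem}, $w\subseteq M_r[\bigcup_{i\in J}q_i]$ for some $J\subseteq I$ of size at most $\kappa$, where $r=\sup_{i\in J}\beta_i$. If the $\beta_i$ are all equal, then Lemma \ref{lem.merge} shows that $w$ is small at their common value. If they increase, then $r<s$, so $w$ is small at some ordinal below $s$, and therefore at $\beta_i$ for all large $i$. In either case, condition (2) of Definition \ref{def.early} fails for some $i\in I'$.
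\end{proof}

This completes the proof of the lemma.
\end{proof}

\section{A non-reflecting set of nodes}

We now show that a node whose length has large cofinality has club many early initial segments. The codings used for these initial segments vary with the segment, so the induction must allow for a chain of codings.

\begin{lemma}\label{lem.reflect}
Let $(F,y)$ be a coded node with $\theta=\cf|y|>\kappa$. Let $\langle\delta_\xi:\xi<\theta\rangle$ be increasing, continuous and cofinal in $|y|$, and put $y_\xi=y\re\delta_\xi$. Let $\langle F_\xi\rangle$ be a continuous $\subseteq$-increasing chain of codings with union $F$, indexed by a club in $\theta$. Then for club many $\xi<\theta$, $(F_\xi,y_\xi)$ is a coded node whose derived sequence has an early term.
\end{lemma}

\begin{proof}
``Almost all $\xi$'' will mean all $\xi$ in some club of limit ordinals below $\theta$. We begin with two observations.
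\begin{enumerate}
\item[(i)] If $\langle K_\xi\rangle$ is a continuous increasing chain whose union captures $y$ with respect to $F$, then for almost all $\xi$, $K_\xi$ captures $y_\xi$ with respect to $F_\xi$.
\item[(ii)] If none of the sets $K_\eta$, $\eta<\theta$, captures $y$ with respect to $F$, then for almost all $\xi$, no $K_\eta$ with $\eta<\xi$ captures $y_\xi$ with respect to $F_\xi$.
\end{enumerate}
For (i), given $\eta$ choose $\eta'$ and $\gamma\in K_{\eta'}\cap\dom F_{\eta'}$ with $y_\eta\subseteq F(\gamma)\subset y_{\eta'}$. For (ii), given $\eta$ choose $\eta'$ such that all proper initial segments of $y$ in $F[K_\eta]$ have length below $\delta_{\eta'}$. In both cases, any limit $\xi$ closed under $\eta\mapsto\eta'$ works.

We argue by induction on $\alpha=\alpha(F,y)$. Since $\cf\alpha=\theta$, we may fix an increasing continuous sequence $\langle\alpha_\xi:\xi<\theta\rangle$ cofinal in $\alpha$. By (i) and (ii),
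$$\alpha(F_\xi,y_\xi)=\alpha_\xi\quad\text{for almost all }\xi.$$

\emph{Case 1: $\alpha=\theta$.} Let $B=B(F,y)$. For almost all $\xi$, we have $\alpha_\xi=\xi>\kappa$, the ordinal $\xi$ is a limit of good ordinals, and $B(F_\xi,y_\xi)=B\cap\xi$. Choose $\beta$ such that $L_\beta\models\mathrm{ZF}^-$ and $B,\theta\in L_\beta$. Take a continuous increasing chain $\langle N_\xi:\xi<\theta\rangle$ of elementary submodels of $L_\beta$ of size less than $\theta$, each containing $B$ and $\theta$ and closed under the functions of $M_\beta$, such that $\xi\subseteq N_\xi$.

For almost all $\xi$, the equality $N_\eta\cap\theta=\eta$ holds for $\eta=\xi$ and for cofinally many $\eta<\xi$. The transitive collapse of $N_\xi$ is then some $L_{\bar\beta}\models\mathrm{ZF}^-$ which contains $B\cap\xi$. Let $K\subseteq\xi$ be $\xi$-small at $\bar\beta$. By (M1), $K\subseteq M_\beta[\zeta\cup q]$ for some $\zeta<\xi$ and some finite $q\subseteq N_\xi$. Choose $\eta<\xi$ with $\zeta\cup q\subseteq N_\eta$ and $N_\eta\cap\theta=\eta$. Then $K\subseteq\eta$, so $K$ does not capture $y_\xi$. Thus $(F_\xi,y_\xi)$ is early.

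\smallskip
In the remaining cases $\alpha>\theta$, so $\alpha_\xi$ is singular for almost all $\xi$. Let $F_\xi^+$ denote the derived coding of $(F_\xi,y_\xi)$. It suffices to show that on a club, the codings $F_\xi^+$ form a continuous increasing chain with union $F^+$. The induction hypothesis then applies to $(F^+,y)$.

\smallskip
\emph{Case 2: $\alpha>\theta$ is not a limit of good ordinals.} Let $\beta$ be the largest good ordinal below $\alpha$. For almost all $\xi$ we have $\alpha_\xi>\beta$, and so $F_\xi^+=(F_\xi\re\alpha_\xi)\circ e_\beta$. These codings form a chain as required.

\smallskip
\emph{Case 3: $\alpha>\theta$ is a limit of good ordinals.} Then so is $\alpha_\xi$, for almost all $\xi$. Let $s=s(F,y)$ and $p=p(\alpha,s)$, and fix $\zeta<\alpha$ such that $\alpha\cap M_s[\zeta\cup p]$ captures $y$. None of the sets $\alpha\cap M_r[\zeta\cup p]$ with $r<s$ captures $y$, so $\cf s=\theta$. Choose an increasing continuous sequence $\langle s_\xi:\xi<\theta\rangle$ cofinal in $s$, with $p\subseteq s_0$ and $\alpha_\xi\le s_\xi$ for all $\xi$. (If $s=\alpha$, then $p=\emptyset$ and we take $s_\xi=\alpha_\xi$.) Put
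$$H_\xi=M_{s_\xi}[\alpha_\xi\cup p],$$
and let $\pi_\xi:H_\xi\longrightarrow\bar s_\xi$ be the collapse. It is the identity on $\alpha_\xi$.

\begin{claim}\label{claim.cohere}
For almost all $\xi$, $s(F_\xi,y_\xi)=\bar s_\xi$ and $p(\alpha_\xi,\bar s_\xi)=\pi_\xi[p]$.
\end{claim}

\begin{proof}
By (i), for almost all $\xi$ we have $\zeta<\alpha_\xi$, and the set $\alpha_\xi\cap M_{s_\xi}[\zeta\cup p]$ captures $y_\xi$. By (M1), this set is $\alpha_\xi$-small at $\bar s_\xi$. So $s(F_\xi,y_\xi)\le\bar s_\xi$.

Each $\alpha\cap H_\eta$ is $\alpha$-small at $s_\eta<s$, and so does not capture $y$. By (ii), for almost all $\xi$ no $\alpha\cap H_\eta$ with $\eta<\xi$ captures $y_\xi$. Suppose that $K\subseteq\alpha_\xi\cap M_{\bar r}[\zeta'\cup\bar q]$, where $\bar r<\bar s_\xi$, $\zeta'<\alpha_\xi$ and $\bar q\subseteq\bar r$ is finite. Let $r=\pi_\xi^{-1}(\bar r)$ and $q=\pi_\xi^{-1}[\bar q]$. By (M1), $K\subseteq M_r[\zeta'\cup q]$. Since $\xi$ is a limit, there is $\eta<\xi$ with $r\le s_\eta$, $\zeta'\le\alpha_\eta$ and $q\subseteq H_\eta$. Then $K\subseteq H_\eta$, so $K$ does not capture $y_\xi$. This proves the first equality.

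By (M1), $\bar s_\xi=M_{\bar s_\xi}[\alpha_\xi\cup\pi_\xi[p]]$. Suppose that a finite set $\bar q$ preceding $\pi_\xi[p]$ also had this property, and let $q=\pi_\xi^{-1}[\bar q]$. Then $p\subseteq M_s[\alpha\cup q]$, so $s=M_s[\alpha\cup q]$. As $q$ precedes $p$, this contradicts the choice of $p$.
\end{proof}

For $\gamma<\alpha_\xi$, let $f_\xi(\gamma)$ be the value of $t_\gamma(\bar u_\gamma,p)$ in $M_{s_\xi}$, if it is defined. By Claim \ref{claim.cohere} and (M1), for almost all $\xi$,
$$F_\xi^+=(F_\xi\re\alpha_\xi)\circ\pi_\xi\circ f_\xi=(F_\xi\re\alpha_\xi)\circ f_\xi.$$
The functions $f_\xi$ form a continuous increasing chain, whose union is the function $f$ of Definition \ref{def.derived}(b) for $(F,y)$. So the codings $F_\xi^+$ form a chain as required.
\end{proof}

\begin{theorem}\label{thm.tree}
There are a set $E$ of nodes and, for each $x\in E$, a set $K_x\subseteq 2^{<\lambda}$ of size $\kappa$ with $x\in\Lim(K_x)$, such that the following hold.
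\begin{enumerate}
\item If $A\subseteq 2^{<\lambda}$ has size at most $\kappa$ and $Z\subseteq\Lim(A)$ has size $\kappa^+$, then $Z\cap E$ has a subset of size $\kappa^+$ on which $K_x$ is constant.
\item If $y$ is a node with $\cf|y|>\kappa$, then $\{\delta<|y|:y\re\delta\in E\}$ is nonstationary in $|y|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a coding $F$ whose range is all of $2^{<\lambda}$. Let $E$ be the set of nodes $x$ with $\cf|x|=\kappa$ such that the derived sequence of $(F,x)$ has no early term. If $(G,x)$ is the last term of this sequence, then $\alpha(G,x)=\kappa$, and we let $K_x=G[\kappa]$.

For (1), apply Lemma \ref{lem.count} to $F$ and $Z$, then to the common derived coding and the smaller set, and so on. The common value of $\alpha$ drops at each step, so it reaches $\kappa$ after finitely many steps. The nodes which remain belong to $E$ and have the same final coding. For (2), apply Lemma \ref{lem.reflect} with $F_\xi=F$ for all $\xi$.
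\end{proof}

\section{Colorings of linear orders}

In this section we prove Theorem \ref{thm.main}. Fix $E$ and $\langle K_x:x\in E\rangle$ as in Theorem \ref{thm.tree}. First, each node in $E$ makes a guess.

\begin{lemma}\label{lem.guess}
For $x\in E$, there are a cofinal set $\Lambda_x\subseteq|x|$ of order type $\kappa$ and a function $g_x:\Lambda_x\longrightarrow\kappa^+$ with the following property. Suppose that $|A|\le\kappa$, that $Z\subseteq\Lim(A)$ consists of $\kappa^+$ nodes of the same length, and that $i<\kappa^+$. Then there is $x\in Z\cap E$ such that for cofinally many $\xi\in\Lambda_x$,
$$g_x(\xi)=i\quad\text{and}\quad\xi=|x'\wedge x|\ \text{ for some }x'\in Z\text{ with }x'\lex x.$$
\end{lemma}

\begin{proof}
For each $K\subseteq 2^{<\lambda}$ of size $\kappa$, let $K^\wedge=\{a\wedge b:a,b\in K\}$. Fix an injection $o_K:\Lim(K)\longrightarrow\kappa^+$ and an enumeration $\langle(S^K_\nu,i^K_\nu):\nu<\kappa^+\rangle$ of $\mathcal{P}(K^\wedge)\times\kappa^+$.

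Let $x\in E$ and $K=K_x$. Call $\nu<o_K(x)$ \emph{active} for $x$ if the set
$$W_\nu=\{\xi<|x|:x\re\xi\in S^K_\nu\text{ and }x(\xi)=1\}$$
is cofinal in $|x|$. At most $\kappa$ ordinals are active. So by a recursion of length $\kappa$, we can choose $\Lambda_x$ and $g_x$ such that for each active $\nu$, there are cofinally many $\xi\in\Lambda_x\cap W_\nu$ with $g_x(\xi)=i^K_\nu$.

Now let $A$, $Z$ and $i$ be given. By Theorem \ref{thm.tree}(1), we may assume that $Z\subseteq E$ and $K_x=K$ for all $x\in Z$. Let $S=\{x\wedge x':x,x'\in Z,\ x\ne x'\}$. Since $Z$ is an antichain contained in $\Lim(K)$, we have $S\subseteq K^\wedge$. Fix $\nu$ with $(S^K_\nu,i^K_\nu)=(S,i)$.

Choose $x\in Z$ such that $o_K(x)>\nu$, and such that there is no $a\in K$ for which $x$ is the lexicographically least member of $Z$ above $a$. These requirements exclude at most $\kappa$ nodes. For each $a\in K$ below $x$, there is $x'\in Z$ above $a$ with $x'\lex x$, and then $|x'\wedge x|\in W_\nu$. Hence $\nu$ is active for $x$. Finally, if $\xi\in W_\nu$, then $x\re\xi\in S$, so some $x'\in Z$ extends $(x\re\xi)^\frown 0$. For this node, $x'\lex x$ and $|x'\wedge x|=\xi$.
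\end{proof}

The next lemma is a standard fact about non-reflecting sets. We include its proof for completeness.

\begin{lemma}\label{lem.tails}
Let $D\subseteq\lambda+1$ be a set of ordinals of cofinality $\kappa$ such that $D\cap\beta$ is nonstationary in $\beta$ whenever $\beta\le\lambda$ and $\cf\beta>\kappa$. For $\delta\in D$, let $\Lambda_\delta\subseteq\delta$ be cofinal and of order type $\kappa$. Then the sets $\Lambda_\delta$ have pairwise disjoint nonempty final segments.
\end{lemma}

\begin{proof}
We show by induction on $\beta\le\lambda$ that for each $\gamma<\beta$, the sets $\Lambda_\delta$ with $\delta\in D\cap(\gamma,\beta]$ have such final segments lying above $\gamma$. Successor steps are trivial.

For limit $\beta$, choose an increasing continuous sequence $\langle\gamma_\nu:\nu<\cf\beta\rangle$ cofinal in $\beta$, with $\gamma_0=\gamma$ and $\gamma_\nu\notin D$ for limit $\nu$. The last requirement is automatic if $\cf\beta\le\kappa$, and can be met by hypothesis otherwise. Each $\delta\in D\cap(\gamma,\beta)$ lies in one of the intervals $(\gamma_\nu,\gamma_{\nu+1}]$, and we apply the induction hypothesis to each interval. If $\beta\in D$, then $\Lambda_\beta\cap\delta$ has size less than $\kappa$ for each $\delta<\beta$. So we can shorten the chosen segments to avoid $\Lambda_\beta$, and use the part of $\Lambda_\beta$ above $\gamma$.
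\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We may assume that $\psi=(2^\lambda,\lex)$. Fix $y\in 2^\lambda$. By Theorem \ref{thm.tree}(2), Lemma \ref{lem.tails} applies to $D=\{\delta\le\lambda:y\re\delta\in E\}$ and the sets $\Lambda_{y\re\delta}$. So there is a function $d_y:\lambda\longrightarrow\kappa^+$ which agrees with $g_{y\re\delta}$ on a final segment of $\Lambda_{y\re\delta}$, for every $\delta\in D$. For $z\lex y$ in $2^\lambda$, define
$$c(\{z,y\})=d_y(|z\wedge y|).$$

Let $X\subseteq 2^\lambda$ be $\kappa$-separable and of size $\kappa^+$, and let $i<\kappa^+$. Take $A$, $Y$ and $\delta$ from Lemma \ref{lem.sep}, and apply Lemma \ref{lem.guess} to $Z=\{y\re\delta:y\in Y\}$ and $i$. This gives a node $x=y\re\delta\in E$, where $y\in Y$. Among the cofinally many $\xi\in\Lambda_x$ provided by that lemma, choose one so large that $d_y(\xi)=g_x(\xi)=i$. There is $z\in Y$ such that $z\re\delta\lex x$ and $|(z\re\delta)\wedge x|=\xi$. Then $z\lex y$ and $|z\wedge y|=\xi$, so $c(\{z,y\})=i$.
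\end{proof}

\section{Ramsey degrees for inverse limit structures and saturated orders}

We recall the features of $\pmb{F_{\max}}$ that we need from \cite{DW}. There is a finitely branching tree $T_{\max}$ of height $\omega$, and the immediate successors of each $t\in T_{\max}$ carry a structure $\pmb{F_t}\in\mathcal{K}$. For each $\pmb{H}\in\mathcal{K}$, every node has an extension $t$ such that $\pmb{H}$ embeds into $\pmb{F_t}$. The universe of $\pmb{F_{\max}}$ is the set of branches of $T_{\max}$. If two branches meet at $t$, then the order and the relations between them are those which hold in $\pmb{F_t}$ between the successors they pass through.

\begin{proof}[Proof of Theorem \ref{thm.inverse}]
Apply Theorem \ref{thm.main} with $\kappa=\omega$ to the order of $\pmb{C}$, obtaining $c$. Give each copy of $\pmb{H}$ the $c$-color of its two least elements.

Let $n\ge 2$ be the size of $\pmb{H}$. Recursively choose $t_\sigma\in T_{\max}$ for $\sigma\in 2^{<\omega}$, together with a copy $u^\sigma_0<\dots<u^\sigma_{n-1}$ of $\pmb{H}$ in $\pmb{F_{t_\sigma}}$, such that $t_{\sigma^\frown j}$ extends $u^\sigma_j$ for $j<2$. The branches $\bigcup_k t_{b\re k}$, for $b\in 2^\omega$, form a subset $P$ of $\pmb{F_{\max}}$ with the order type of the Cantor set. Any two members of $P$ meet at some $t_\sigma$. Adding one branch through each of $u^\sigma_2,\dots,u^\sigma_{n-1}$ makes them the two least elements of a copy of $\pmb{H}$. For every embedding of $\pmb{F_{\max}}$ into $\pmb{C}$, the coloring $c$ takes all colors on the image of $P$, and the theorem follows.
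\end{proof}

The next corollary shows that in $L$, the conclusion of Theorem \ref{thm.DLM} fails at every uncountable cardinal, including the weakly compact ones, even if the host is enlarged.

\begin{corollary}
Assume $V=L$, and let $\kappa<\lambda$ be infinite regular cardinals. Then $\psi\nrightarrow[\mathbb{Q}_\lambda]^2_{\kappa^+}$ for every linear order $\psi$. In particular, pairs have infinite big Ramsey degree in $\mathbb{Q}_\lambda$.
\end{corollary}

\begin{proof}
The eventually constant sequences witness that $(2^\kappa,\lex)$ is $\kappa$-separable. This order has size $\kappa^+\le\lambda$, so it embeds into $\mathbb{Q}_\lambda$, and Theorem \ref{thm.main} applies. Merging colors gives, for each finite $l$, an $l$-coloring which takes all $l$ colors on every copy of $\mathbb{Q}_\lambda$.
\end{proof}

\begin{corollary}
Assume $V=L$. For $X\subseteq\mathbb{R}$, the following are equivalent.
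\begin{enumerate}
\item $X$ is countable.
\item There are $m<l<\omega$ and a linear order $\psi$ such that $\psi\longrightarrow(X)^2_{l,m}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $X$ is countable, then $\mathbb{Q}\longrightarrow(X)^2_{3,2}$ by Galvin's theorem. If $X$ is uncountable, apply Theorem \ref{thm.main} and merge the colors into $l$ classes.
\end{proof}

\begin{remark}
The proof uses the order of the host to place every copy of the target on a small subtree. An unordered graph carries no such tree, and our argument does not apply to it. Hajnal and Komj\'{a}th \cite{HK88} forced a graph $H$ such that every graph has an edge coloring with two colors and no monochromatic induced copy of $H$. We do not know whether such a graph exists in $L$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} A. Beller, A. Litman, \emph{A strengthening of Jensen's $\square$ principles}, Journal of Symbolic Logic 45 (1980) 251--264.

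\bibitem{Bl} A. Blass, \emph{A partition theorem for perfect sets}, Proceedings of the American Mathematical Society 82 (1981) 271--277.

\bibitem{DD} D. Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, PhD thesis, Dartmouth College (1979).

\bibitem{De} K. J. Devlin, \emph{Constructibility}, Perspectives in Mathematical Logic, Springer, 1984.

\bibitem{DS} N. Dobrinen, S. Shelah, \emph{The Halpern-L\"{a}uchli Theorem at singular cardinals and failures of weak versions}, arXiv:2209.11226.

\bibitem{DW} N. Dobrinen, K. Wang, \emph{Big Ramsey degrees in universal inverse limit structures}, arXiv:2012.08736.

\bibitem{DLM} M. D\v{z}amonja, J. A. Larson, W. J. Mitchell, \emph{A partition theorem for a large dense linear order}, Israel Journal of Mathematics 171 (2009) 237--284.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal, R. Rado, \emph{Partition relations for cardinal numbers}, Acta Mathematica Academiae Scientiarum Hungaricae 16 (1965) 93--196.

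\bibitem{ER} P. Erd\H{o}s, R. Rado, \emph{A partition calculus in set theory}, Bulletin of the American Mathematical Society 62 (1956) 427--489.

\bibitem{FK} S. D. Friedman, P. Koepke, \emph{An elementary approach to the fine structure of $L$}, Bulletin of Symbolic Logic 3 (1997) 453--468.

\bibitem{HK88} A. Hajnal, P. Komj\'{a}th, \emph{Embedding graphs into colored graphs}, Transactions of the American Mathematical Society 307 (1988) 395--409.

\bibitem{HK97} A. Hajnal, P. Komj\'{a}th, \emph{A strongly non-Ramsey order type}, Combinatorica 17 (1997) 363--367.

\bibitem{HM} A. Hajnal, A. M\'{a}t\'{e}, \emph{Set mappings, partitions, and chromatic numbers}, Logic Colloquium '73, North-Holland, 1975, 347--379.

\bibitem{HGK} S. Huber, S. Geschke, M. Kojman, \emph{Partitioning subgraphs of profinite ordered graphs}, Combinatorica 39 (2019) 659--678.

\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Annals of Mathematical Logic 4 (1972) 229--308.

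\bibitem{Sh} S. Shelah, \emph{Strong partition relations below the power set: consistency; was Sierpi\'{n}ski right? II}, Sets, Graphs and Numbers (Budapest, 1991), North-Holland, 1992, 637--668.

\bibitem{To} S. Todor\v{c}evi\'{c}, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"{a}user, 2007.

\bibitem{We} W. Weiss, \emph{Partitioning topological spaces}, Mathematics of Ramsey Theory, Springer, 1990, 154--171.

\end{thebibliography}

\end{document}
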